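\documentclass[11pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Oc}{\Omega_{\mathrm{c}}}
\newcommand{\dS}{\mathrm{d}_{\Sigma}}
\newcommand{\deS}{\delta_{\Sigma}}
\newcommand{\PS}{\mathcal{V}_{\mathrm{P}}}
\newcommand{\q}{\mathrm{q}_{1}}
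\newcommand{\CCR}{\mathrm{CCR}(\PS,\q)}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Hadamard States for Maxwell Theory\\[2mm] on Globally Hyperbolic Spacetimes:\\[3mm] A Short Proof via the Spectral Theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Murro and Schmid that the Maxwell field has a Hadamard state on every globally hyperbolic spacetime. In the ultrastatic case the state is given by an explicit formula, built from one orthogonal projection and bounded functions of one self-adjoint operator. A single interpolating metric then gives the general case. The construction needs no Hodge decomposition, Sobolev spaces, bounded geometry or pseudodifferential square roots.
\end{abstract}

\paragraph*{Keywords:} Maxwell field, Hadamard states, spectral theorem, deformation argument.
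\paragraph*{MSC 2020:} Primary: 81T20, 35Q61; Secondary: 35A18, 58J45.

\tableofcontents

\section{Introduction}

In algebraic quantum field theory, a free field is described by an algebra of observables together with a state on it. The algebra is determined by the classical field equation. The state has to be constructed, and it must satisfy the \emph{Hadamard condition} if quantities such as the stress-energy tensor are to be renormalized; see \cite{Gerard}.

For Maxwell theory on a globally hyperbolic spacetime $(\M,g)$, let $\mathsf{P}=\delta\d$ be the Maxwell operator and $\G$ the causal propagator of $\square=\delta\d+\d\delta$. The compactly supported, gauge-invariant linear observables form the space
\[
\PS=\frac{\{f\in\Oc^1(\M)\mid\delta f=0\}}{\mathsf{P}\,\Oc^1(\M)}\,,\qquad \q([f],[f'])=\ii\,(f,\G f')\,,
\]
and $\CCR$ denotes the associated algebra of canonical commutation relations. We use the notion of Hadamard state of \cite[Section 6.2]{MS}. A quasifree state is Hadamard if its covariances are $(f,\lambda^\pm f')$, where the \emph{pseudo-covariances} $\lambda^\pm\colon\Oc^1(\M)\to\Omega^1(\M)$ are continuous linear maps such that
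\begin{itemize}
\item[(i)] $(\lambda^\pm)^*=\lambda^\pm$, and $\lambda^\pm$ maps $\d\Oc^0(\M)$ into $\d\Omega^0(\M)$;
\item[(ii)] $\square\lambda^\pm=\lambda^\pm\square=0$, and $(\lambda^+-\lambda^-)f-\ii\G f\in\d\Omega^0(\M)$ whenever $\delta f=0$;
\item[(iii)] $(f,\lambda^\pm f)\geq0$ whenever $\delta f=0$;
\item[(iv)] $\WF'(\lambda^\pm)\subset\N^\pm\times\N^\pm$, where $\N^\pm$ are the two halves of the light cone.
\end{itemize}
Two obstacles stand in the way. The pairing $(\cdot,\cdot)$ of $1$-forms is indefinite, which threatens positivity. Moreover, the field is massless, so the usual frequency splitting may diverge at low frequencies, and any repair has to respect gauge invariance. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Murro--Schmid {\cite[Theorem 1.1]{MS}}]\label{thm:main}
For every globally hyperbolic spacetime $(\M,g)$, the algebra $\CCR$ has a quasifree Hadamard state.
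\end{theorem}

\subsection{Structure of the Paper and Main Results}

Section~\ref{sec:prelim} lists the standard facts that we use and reduces (i)--(iv) to a more convenient set of conditions. Section~\ref{sec:ultra} treats ultrastatic spacetimes. There, the divergence-free part of the potential is a family of harmonic oscillators in a Hilbert space, which removes the first obstacle. To remove the second, we put each oscillator of frequency $\nu\geq1$ in its ground state, and give each oscillator of frequency $\nu<1$, at time zero, the Gaussian ground state of frequency $1$. The corresponding mode functions are
\begin{equation}\label{eq:modes}
m_\pm(t,\nu)=\frac{1}{\sqrt{2\varepsilon}}\Big(\cos\nu t\mp\ii\varepsilon\,\frac{\sin\nu t}{\nu}\Big),\qquad\varepsilon=\max\{\nu,1\},\qquad t\in\RR,\ \nu\geq0,
\end{equation}
where $\nu^{-1}\sin\nu t$ is read as $t$ for $\nu=0$.

\begin{theorem}[Ultrastatic pseudo-covariances]\label{thm:ultra}
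Let $\M=\RR\times\Sigma$ and $g=-\d t^2+h$, with $h$ a complete Riemannian metric. On the Hilbert space $(\HH,\langle\cdot,\cdot\rangle)$ of square-integrable $1$-forms on $\Sigma$, let $\Pi$ be the orthogonal projection onto $(\dS\Oc^0(\Sigma))^\perp$, and let $L\geq0$ be the Friedrichs extension of $\deS\dS|_{\Oc^1(\Sigma)}$. For $f=f_0\,\d t+f_\Sigma\in\Oc^1(\M)$ set
\begin{equation}\label{eq:state}
W^\pm f=\int_\RR m_\pm(t,\sqrt L)\,\Pi f_\Sigma(t)\,\d t,\qquad (f,\lambda^\pm f')=\langle W^\pm f,W^\pm f'\rangle .
\end{equation}
This defines continuous linear maps $\lambda^\pm\colon\Oc^1(\M)\to\Omega^1(\M)$ such that
\begin{itemize}
\item[(a)] $(f,\lambda^\pm f)\geq0$ for all $f\in\Oc^1(\M)$;
\item[(b)] $\lambda^\pm\square=0$ on $\Oc^1(\M)$ and $\lambda^\pm\d=0$ on $\Oc^0(\M)$;
\item[(c)] $(f,(\lambda^+-\lambda^-)f')=\ii\,(f,\G f')$ for all $f,f'\in\Oc^1(\M)$ with $\delta f=\delta f'=0$;
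\item[(d)] $\WF'(\lambda^\pm)\subset\N^\pm\times\N^\pm$.
\end{itemize}
\end{theorem}

In Section~\ref{sec:general} we carry (a)--(d) over to an arbitrary globally hyperbolic metric and deduce Theorem~\ref{thm:main}.

Two observations make the argument short. First, we work with $\deS\dS$ in place of the Hodge Laplacian. It annihilates gradients, so its compatibility with $\Pi$ is immediate (Lemma~\ref{lem:proj}). Second, (d) follows from a Fourier estimate in the time variables alone, in which $\Pi$ enters only through $\|\Pi\|\leq1$. Hence we never need to know that $\Pi$ preserves smoothness or that it is implemented by a gauge transformation, and there is no Poisson equation to solve.

\subsection*{Bibliographical Remarks}

Before \cite{MS}, Hadamard states for the vector potential were known under extra hypotheses: a compact Cauchy surface with trivial first cohomology in Fewster--Pfenning \cite{FP}, asymptotic flatness in Dappiaggi--Siemssen \cite{DS}, and absence of zero resonances in Finster--Strohmaier \cite{FS}. G\'erard--Wrochna \cite{GW} treated linearized Yang--Mills fields for certain classes of Cauchy surfaces, and the language of pseudo-covariances is taken from their work.

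The closest work is the original proof of Murro and Schmid \cite{MS}. It develops a Hodge decomposition and a Cauchy theory in Sobolev spaces in order to fix the gauge completely, and then factorizes the wave operator in Shubin's calculus on manifolds of bounded geometry. The same scheme is presented in Schmid's thesis \cite{Schmid}, and Costeri--Murro--Schmid--Singh \cite{CMSS} extend it to flat Yang--Mills backgrounds. From \cite{MS} we keep the idea of combining the projection onto divergence-free fields with a frequency operator modified in the infrared. Indeed, \eqref{eq:state} is a spectral counterpart of their Hadamard projectors. Our contribution is this formula and its direct verification; no result of \cite{MS} is used.

The other ideas also have precedents. Spectral calculus was applied to the photon field, including its zero modes, in \cite{FS,Strohmaier}. That a spectral condition in time and the field equation together imply the Hadamard condition is known for stationary states from Sahlmann--Verch \cite{SV}. Section~\ref{sec:general} is a version of the deformation argument of Fulling--Narcowich--Wald \cite{FNW}, which was applied to the Maxwell field in \cite{FP}. See \cite{Mueller} for interpolating metrics and \cite{FewsterHad} for the transport of Hadamard two-point functions in general.

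\subsection{General Notation and Conventions}

\begin{itemize}
\item A metric on $\M=\RR\times\Sigma$ is \emph{split} if it has the form $-\beta^2\d t^2+h_t$, with $\beta>0$ and $h_t$ Riemannian, and every slice $\{t\}\times\Sigma$ is a Cauchy surface. Every globally hyperbolic spacetime is isometric to one with a split metric \cite{BS}. A \emph{slab} is a set $I\times\Sigma$ with $I$ a nonempty open interval.
\item $\Omega^k$ denotes smooth complex $k$-forms and $\Oc^k$ those of compact support. The Hodge pairing $(\cdot,\cdot)$ on $\M$ is antilinear in the first argument, as is $\langle\cdot,\cdot\rangle$. The formal adjoints of $\d$ and $\dS$ are $\delta$ and $\deS$.
\item $\N^\pm$ is the set of nonzero null covectors $\xi$ with $\pm\xi(\partial_t)>0$.
\item For an operator $A$, we write $(x,\xi;y,\eta)\in\WF'(A)$ if $(x,\xi;y,-\eta)$ lies in the wavefront set of some component of its Schwartz kernel. Passing to the formal adjoint exchanges $(x,\xi)$ and $(y,\eta)$.
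\end{itemize}

\section{Maxwell Theory and Admissible Pairs}\label{sec:prelim}

Let $g$ be a split metric. Besides the spectral theorem, we use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Green operators} \cite[Chapter 3 and Appendix A.5]{BGP}. There are continuous maps $\G^\pm\colon\Oc^k(\M)\to\Omega^k(\M)$ with $\square\G^\pm f=\G^\pm\square f=f$ and $\supp\G^\pm f\subset J^\pm(\supp f)$, and $\G=\G^+-\G^-$ is formally skew-adjoint. For compact $K$, the sets $J^\pm(K)\cap([t_0,t_1]\times\Sigma)$ are compact. A solution of $\square A=0$ on a slab that vanishes near one slice is zero. By this uniqueness, $\G^\pm$ commute with $\d$ and $\delta$, and if two split metrics agree on a slab $U$, then their Green operators agree on $U$ for sources supported in $U$.

\item[(F2)] \emph{Singularities of the propagator.} One has $\WF'(\G)\subset(\N^+\times\N^+)\cup(\N^-\times\N^-)$. This holds for every normally hyperbolic operator; see \cite[Section 6.5]{DH} and, for vector bundles, \cite[Appendix]{Sanders} or \cite{FewsterPol}.

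\item[(F3)] \emph{Wavefront sets} \cite[Theorems 8.2.12, 8.2.14 and 8.3.1]{Hormander}. If a differential operator with scalar principal symbol annihilates a distribution $u$, then this symbol vanishes on $\WF(u)$. Next, let $A$ and $B$ be operators from test forms to distributions such that both covectors are nonzero at every point of $\WF'(A)$ and $\WF'(B)$. Then $A$ and $B$ map test forms to smooth forms, continuously by the closed graph theorem. If moreover $(x,y)\mapsto y$ is proper on the support of the kernel of $B$, then $\WF'(AB)\subset\WF'(A)\circ\WF'(B)$.

\item[(F4)] \emph{Poincar\'e duality} \cite[Chapter IV]{deRham}. If $A\in\Omega^1(\M)$ and $(f,A)=0$ for all coclosed $f\in\Oc^1(\M)$, then $A$ is exact.

\item[(F5)] \emph{Quasifree states} \cite[Chapter 4]{Gerard}. Two nonnegative Hermitian forms $\Lambda^\pm$ on $\PS$ with $\Lambda^+-\Lambda^-=\q$ are the covariances of a quasifree state on $\CCR$.
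\end{itemize}

By (F1), $\mathsf{P}\G f=-\d\G\delta f=0$ for coclosed $f$, which is why $\q$ is well defined on $\PS$.

\begin{definition}
A pair of continuous linear maps $\lambda^\pm\colon\Oc^1(\M)\to\Omega^1(\M)$ is \emph{admissible} for the split metric $g$ if it has properties (a)--(d) of Theorem~\ref{thm:ultra} with respect to $g$.
\end{definition}

\begin{lemma}\label{lem:state}
An admissible pair satisfies (i)--(iv) and defines a quasifree Hadamard state on $\CCR$.
\end{lemma}

\begin{proof}
By polarization, (a) implies $(\lambda^\pm)^*=\lambda^\pm$. With (b), this gives (i) and the first half of (ii). The second half of (ii) follows from (c) and (F4), while (iii) and (iv) are contained in (a) and (d). Finally, $\lambda^\pm\mathsf{P}=\lambda^\pm\square-\lambda^\pm\d\delta=0$, so the nonnegative Hermitian forms $(\cdot,\lambda^\pm\cdot)$ descend to $\PS$. Their difference is $\q$ by (c), and (F5) applies.
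\end{proof}

\section{Hadamard States on Ultrastatic Spacetimes}\label{sec:ultra}

In this section $g=-\d t^2+h$ with $h$ complete. This metric is split: along a causal curve $t\mapsto(t,x(t))$ the map $x$ is $1$-Lipschitz, so it has a limit at any finite end of its interval of definition. For $A=A_0\,\d t+A_\Sigma$ and $\Delta=\deS\dS+\dS\deS$ we have
\begin{equation}\label{eq:split}
\delta A=\partial_tA_0+\deS A_\Sigma,\qquad(\square A)_0=(\partial_t^2+\Delta)A_0,\qquad(\square A)_\Sigma=(\partial_t^2+\Delta)A_\Sigma .
\end{equation}
By its definition, $\Pi$ annihilates $\dS\Oc^0(\Sigma)$ and fixes every $a\in\Oc^1(\Sigma)$ with $\deS a=0$.

\subsection{The Divergence-Free Part of the Potential}

We first show that $\Pi$ turns the wave equation into an oscillator equation in $\HH$.

\begin{lemma}\label{lem:proj}
If the support of $A\in\Omega^1(\M)$ meets each set $[t_0,t_1]\times\Sigma$ in a compact set, then $\Pi A_\Sigma(t)$ lies in the domain of $L$ and
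\begin{equation}\label{eq:osc}
\Pi(\square A)_\Sigma=(\partial_t^2+L)\,\Pi A_\Sigma .
\end{equation}
Moreover, for every $f\in\Oc^1(\M)$,
\begin{equation}\label{eq:duhamel}
\Pi(\G f)_\Sigma(t)=\int_\RR\frac{\sin((t-s)\sqrt L)}{\sqrt L}\,\Pi f_\Sigma(s)\,\d s .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $L$ is closed and contains $\dS\Oc^0(\Sigma)$, so it contains the range of $1-\Pi$. For $a\in\Oc^1(\Sigma)$, the vector $\Pi a=a-(1-\Pi)a$ therefore lies in the domain of $L$, and
\[
L\Pi a=\deS\dS a=\Pi\Delta a .
\]
The last equality holds because $\Pi$ fixes $\deS\dS a$ and annihilates $\dS\deS a$. As $t\mapsto A_\Sigma(t)$ is smooth with values in $\HH$, \eqref{eq:osc} follows from \eqref{eq:split}.

In particular, $u^\pm=\Pi(\G^\pm f)_\Sigma$ solves $(\partial_t^2+L)u^\pm=\Pi f_\Sigma$ and vanishes when $\mp t$ is large. After applying the spectral projection $1_{[0,r]}(L)$, this is an ordinary differential equation with a bounded coefficient. Variation of constants and the limit $r\to\infty$ give \eqref{eq:duhamel} for $u^+-u^-$.
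\end{proof}

Next we show that the commutator of two observables only sees the divergence-free part.

\begin{lemma}\label{lem:gauss}
If $f,f'\in\Oc^1(\M)$ are coclosed, then
\[
(f,\G f')=\int_\RR\langle\Pi f_\Sigma(t),\Pi(\G f')_\Sigma(t)\rangle\,\d t .
\]
\end{lemma}

\begin{proof}
The form $A=\G f'$ satisfies $\square A=0$ and $\delta A=0$. Put $\gamma(t)=\int_0^tA_0(s)\,\d s\in\Oc^0(\Sigma)$ and $B=A-\d\gamma$. Then $B_0=0$ and $\Pi B_\Sigma=\Pi A_\Sigma$, and \eqref{eq:split} gives Gauss' law
\[
\deS\partial_tB_\Sigma=\partial_t\deS A_\Sigma-\Delta A_0=-(\partial_t^2+\Delta)A_0=0 .
\]
Hence $w=(1-\Pi)B_\Sigma(t)$ does not depend on $t$. Since $\delta f=0$, we obtain
\[
(f,A)=(f,B)=\int_\RR\langle f_\Sigma,\Pi A_\Sigma\rangle\,\d t+\langle j,w\rangle,\qquad j=\int_\RR f_\Sigma\,\d t\in\Oc^1(\Sigma).
\]
Finally $\deS j=-\int\partial_tf_0\,\d t=0$, so $j=\Pi j$ is orthogonal to $w$.
\end{proof}

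\subsection{Mode Functions and the Hadamard Condition}

\begin{lemma}\label{lem:modes}
The functions \eqref{eq:modes} satisfy $|m_\pm(t,\nu)|\leq1+|t|$, $(\partial_t^2+\nu^2)m_\pm=0$ and
\begin{equation}\label{eq:wronski}
\overline{m_+(t,\nu)}\,m_+(s,\nu)-\overline{m_-(t,\nu)}\,m_-(s,\nu)=\ii\,\frac{\sin\nu(t-s)}{\nu}.
\end{equation}
For $\psi\in C^\infty_{\mathrm{c}}(\RR)$ and $N\in\mathbb{N}$, the function $b^\pm_\psi(\tau,\nu)=\int e^{\ii\tau t}\psi(t)\,m_\pm(t,\nu)\,\d t$ obeys
\begin{equation}\label{eq:decay}
|b^\pm_\psi(\tau,\nu)|\leq C_{\psi,N}\,(1+|\tau\mp\nu|)^{-N}\qquad\text{for all }\tau\in\RR,\ \nu\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims are clear, and \eqref{eq:wronski} is the subtraction formula for the sine. For $\nu\geq1$ we have $m_\pm=(2\nu)^{-1/2}e^{\mp\ii\nu t}$, so \eqref{eq:decay} follows from the rapid decay of the Fourier transform of $\psi$. For $\nu\leq1$, each $t$-derivative of $\psi m_\pm$ is bounded uniformly in $\nu$. Integration by parts then gives the bound $C(1+|\tau|)^{-N}$, and $1+|\tau\mp\nu|\leq2(1+|\tau|)$.
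\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Since $\|W^\pm f\|\leq\int(1+|t|)\|f_\Sigma(t)\|\,\d t$, formula \eqref{eq:state} defines continuous maps $\lambda^\pm$ from test forms to distributions. Once (d) is proved, (F3) shows that they map continuously into $\Omega^1(\M)$.

\begin{itemize}
\item[(a)] We have $(f,\lambda^\pm f)=\|W^\pm f\|^2\geq0$.

\item[(b)] For $\varphi\in\Oc^0(\M)$ we have $\Pi(\d\varphi)_\Sigma=\Pi\dS\varphi=0$, so $W^\pm\d\varphi=0$. By \eqref{eq:osc},
\[
W^\pm\square f=\int_\RR m_\pm(t,\sqrt L)\,(\partial_t^2+L)\,\Pi f_\Sigma(t)\,\d t .
\]
Apply $1_{[0,r]}(L)$ and integrate by parts twice. The result is zero for every $r$, because $(\partial_t^2+\nu^2)m_\pm=0$. Hence $W^\pm\square f=0$.

\item[(c)] By \eqref{eq:wronski} and the spectral theorem,
\[
(f,(\lambda^+-\lambda^-)f')=\ii\iint\Big\langle\Pi f_\Sigma(t),\frac{\sin((t-s)\sqrt L)}{\sqrt L}\,\Pi f'_\Sigma(s)\Big\rangle\,\d s\,\d t .
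\]
For coclosed $f,f'$ this equals $\ii(f,\G f')$, by \eqref{eq:duhamel} and Lemma~\ref{lem:gauss}.

\item[(d)] The kernel of $\lambda^\pm$ has only spatial components. Let $\psi,\psi'\in C_{\mathrm{c}}^\infty(\RR)$ be two cutoff functions, let $a,a'\in\Oc^1(\Sigma)$ each be supported in a coordinate chart, and put
\[
f=e^{\ii(\tau t+k\cdot x)}\,\psi(t)\,a(x),\qquad f'=e^{\ii(\tau't+k'\cdot x)}\,\psi'(t)\,a'(x).
\]
The numbers $(f,\lambda^\pm f')$ are the localized Fourier transforms of these components, evaluated at $(\tau,k,-\tau',-k')$. Now
\[
W^\pm f=b_\psi^\pm(\tau,\sqrt L)\,\Pi(e^{\ii k\cdot x}a),\qquad\|\Pi(e^{\ii k\cdot x}a)\|\leq\|a\|,
\]
and likewise for $f'$. The spectral theorem and \eqref{eq:decay} give, uniformly in $k$ and $k'$,
\begin{align*}
|(f,\lambda^\pm f')|&\leq\|a\|\,\|a'\|\,\sup_{\nu\geq0}|b^\pm_\psi(\tau,\nu)\,b^\pm_{\psi'}(\tau',\nu)|\\
&\leq C_N\,\sup_{\nu\geq0}\big(1+|\tau\mp\nu|+|\tau'\mp\nu|\big)^{-N}\leq C_N(1+D)^{-N},
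\end{align*}
where $D$ is the distance from $(\tau,k,\tau',k')$ to the closed cone $\{\tau=\tau',\ \pm\tau\geq0\}$. On a small conic neighbourhood of any point outside this cone, $D$ is comparable to $|(\tau,k,\tau',k')|$. Therefore
\[
\tau=\tau'\quad\text{and}\quad\pm\tau\geq0\qquad\text{on }\WF'(\lambda^\pm).
\]
Since $W^\pm\square=0$, the kernel solves the wave equation in each variable. By (F3), we also have $|k|_h=|\tau|$ and $|k'|_h=|\tau'|$ on $\WF'(\lambda^\pm)$. If $\tau$ were zero, then all of $\tau,k,\tau',k'$ would be zero, which does not happen in a wavefront set. So both covectors belong to $\N^\pm$.\qedhere
\end{itemize}
\end{proof}

\section{Hadamard States on Globally Hyperbolic Spacetimes}\label{sec:general}

\subsection{Transport of Admissible Pairs}

An admissible pair can be passed from one metric to another through any slab that they share.

\begin{proposition}\label{prop:transport}
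Let $g$ and $\tilde g$ be split metrics on $\M$ that agree on a slab $U=I\times\Sigma$. If $\tilde g$ has an admissible pair $\tilde\lambda^\pm$, then so does $g$.
\end{proposition}

\begin{proof}
Symbols without a tilde refer to $g$. Over $U$, the two metrics have the same $\delta$, $\square$, pairing and cones $\N^\pm$. Choose $[t_0,t_1]\subset I$ and a smooth function $\chi(t)$ equal to $0$ for $t\leq t_0$ and to $1$ for $t\geq t_1$. On compactly supported forms of any degree, define
\[
Tf=\square(\chi\G f)=[\square,\chi]\,\G f .
\]
If $f$ is supported in a compact set $K$, then $Tf$ is supported in $(J^+(K)\cup J^-(K))\cap([t_0,t_1]\times\Sigma)$, which is a compact subset of $U$ by (F1). So $T\colon\Oc^k(\M)\to\Oc^k(U)$ is continuous and meets the properness condition of (F3). We regard $\tilde\lambda^\pm$ as operators on $U$ and define $\lambda^\pm=(\tilde\lambda^\pm T)^*T$, that is,
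\[
(f,\lambda^\pm f')=(Tf,\tilde\lambda^\pm Tf').
\]

\begin{itemize}
\item[(a)] Positivity is inherited from $\tilde\lambda^\pm$.

\item[(b)] We have $T\square=0$. For $\varphi\in\Oc^0(\M)$,
\[
T\d\varphi=\square(\chi\,\d\G\varphi)=\d(T\varphi)-\square\big((\G\varphi)\,\d\chi\big).
\]
Both $T\varphi$ and $(\G\varphi)\,\d\chi$ are compactly supported in $U$, so $\tilde\lambda^\pm$ annihilates both terms.

\item[(c)] Let $\delta f=0$. Then $\delta(\chi\G f)=[\delta,\chi]\G f$ is compactly supported in $U$. Hence
\[
Rf=\delta\d(\chi\G f)=Tf-\d\delta(\chi\G f)
\]
is a coclosed element of $\Oc^1(U)$, and $\tilde\lambda^\pm Rf=\tilde\lambda^\pm Tf$. From $\mathsf{P}\G^+f=f$ we get
\[
f-Rf=\mathsf{P}\big((1-\chi)\G^+f+\chi\G^-f\big)\in\mathsf{P}\,\Oc^1(\M),
\]
so $[Rf]=[f]$ in $\PS$. For coclosed $f,f'$, property (c) of the Hermitian pair $\tilde\lambda^\pm$ and (F1) now give
\[
(f,(\lambda^+-\lambda^-)f')=\ii\,(Rf,\tilde\G Rf')=\ii\,(Rf,\G Rf')=\ii\,(f,\G f').
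\]

\item[(d)] As $[\square,\chi]$ is a differential operator, (F2) gives $\WF'(T)\subset(\N^+\times\N^+)\cup(\N^-\times\N^-)$. By (F3), the condition $\WF'\subset\N^\pm\times\N^\pm$ is therefore preserved under composition with $T$ on the right. It is also preserved under adjoints, so it holds for $\lambda^\pm=(\tilde\lambda^\pm T)^*T$. By (F3) again, $\lambda^\pm$ maps $\Oc^1(\M)$ continuously into $\Omega^1(\M)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the Main Theorem}

It remains to join the given metric to an ultrastatic one.

\begin{lemma}\label{lem:interpolate}
For every split metric $g$ there are a complete Riemannian metric $h$ on $\Sigma$ and a split metric $g_1$ that equals $g_0=-\d t^2+h$ for $t\leq0$ and equals $g$ for $t\geq1$.
\end{lemma}

\begin{proof}
Write $g=\beta^2(-\d t^2+\hat h_t)$. Since $[0,1]$ is compact, multiplying any complete metric on $\Sigma$ by a sufficiently large smooth function $\rho\geq1$ gives a complete metric $h$ with $h\geq\hat h_t$ for all $t\in[0,1]$. Take a smooth function $\theta(t)\in[0,1]$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$, and set
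\[
g_1=(\theta\beta^2+1-\theta)\,\big(-\d t^2+\theta\hat h_t+(1-\theta)h\big).
\]
A $g_1$-causal vector is $g_0$-causal where $t\leq0$ and $g$-causal where $t\geq0$. Parametrize an inextendible $g_1$-causal curve by $t$, and suppose that its parameter interval has a finite end. Near that end the curve stays in one of these two regions. It is thus a causal curve of $g_0$ or of $g$ with no endpoint in that direction, along which $t$ stays bounded. This is impossible, because $g_0$ and $g$ are split. So the curve meets every slice exactly once, and $g_1$ is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $g$ is split. Take $g_0$ and $g_1$ from Lemma~\ref{lem:interpolate}. Theorem~\ref{thm:ultra} provides an admissible pair for $g_0$. Proposition~\ref{prop:transport}, applied on the slab $\{t<0\}$, gives one for $g_1$. Applied again on the slab $\{t>1\}$, it gives one for $g$. By Lemma~\ref{lem:state}, this pair defines a quasifree Hadamard state on $\CCR$.
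\end{proof}

\end{document}
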